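\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Sparsity of product sets in shifted powers\\ and its applications to Diophantine tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how often a shift of the set of rational $k$-th powers contains a large product set. For every $\eps>0$ and all large $m$, we prove that up to scaling there are only $O(B^\eps)$ pairs of $m$-element sets $X,Y\subset\Q^*$ of height at most $B$ such that $XY+1$ consists of $k$-th powers. Our main application concerns $M_k(n)$, the largest size of a Diophantine tuple with property $D_k(n)$, which is conjectured to be bounded. We show that there is $m=m(\eps)$ such that $M_k(n)<m$ for all $k\ge2$ simultaneously, for all but $O(x^\eps)$ squarefree integers $|n|\le x$. For fixed $k$ and arbitrary $n$, the number of exceptions is $O(x^{1/\lcm(2,k)+\eps})$, and this is sharp up to $\eps$ unless there are no exceptions at all. We obtain similar results for rational Diophantine tuples and for the Erd\H{o}s--Moser problem. All results are unconditional. The boundedness conjecture itself is not proved.
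\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$. The nonzero $k$-th powers in a field form a group, and one expects an additive shift to destroy nearly all of this multiplicative structure. Over finite fields, bounds for product sets in shifted powers follow from a character sum estimate of Vinogradov. Kim, Yip, and Yoo \cite{KYY} sharpened them by Stepanov's method. Over $\Q$, product sets in shifted powers should have a factor of bounded size. This follows from the Bombieri--Lang conjecture, by a theorem of Caporaso, Harris, and Mazur \cite{CHM}.

In this paper we prove unconditionally that large product sets of this kind are extremely rare. The \emph{height} of a reduced fraction $u/v$ is $\max(|u|,|v|)$. We call $(X,Y)$ a \emph{$(k,m)$-pair} if $X,Y\subset\Q^*$, $|X|=|Y|=m$, and
\[
XY+1\subset\{z^k:z\in\Q\}.
\]
We regard $(X,Y)$ and $(cX,c^{-1}Y)$ as equivalent for $c\in\Q^*$. Let $N_{k,m}(B)$ be the number of equivalence classes containing a pair whose elements all have height at most $B$.

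\begin{theorem}\label{thm:main}
Let $k\ge2$ and $\eps>0$. There is $m_0=m_0(k,\eps)$ such that for every $m\ge m_0$ and $B\ge1$,
\[
N_{k,m}(B)\ll_{k,m,\eps}B^{\eps}.
\]
\end{theorem}

The usual approach fixes a few elements of $Y$ and views the elements of $X$ as rational points on a curve. It does not restrict which curves occur. In Theorem~\ref{thm:main} both sets vary, and we count rational points on a variety of dimension $2m-1$.

The proof iterates Heath-Brown's determinant method \cite{HB}. This strategy is due to Ellenberg, Lawrence, and Venkatesh \cite{ELV}, who showed that integral points on certain moduli spaces are subpolynomially sparse. They make the degree of every subvariety large by passing to \'etale covers, and they need integrality to control the twists of these covers. In our problem, each new element of $X$ or $Y$ supplies a \emph{ramified} cover to which the rational point lifts without twisting. Covers of this type also appear in the work of Greenfeld, Iliopoulou, and Peluse \cite{GIP} on integer distance sets.

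Our main task is to show that the degrees grow fast enough on subvarieties of every dimension, although the ambient dimension grows with $m$. We use Kummer theory in large dimension, and the Mordell conjecture over function fields in small dimension. We now describe the applications.

\subsection{Diophantine tuples over integers}
Let $n$ be a nonzero integer. A set $A$ of positive integers has \emph{property $D_k(n)$} if $ab+n$ is the $k$-th power of a positive integer for all distinct $a,b\in A$. Let $M_k(n)$ be the largest size of such a set. The central conjecture in the subject is that $M_k(n)$ is bounded independently of $n$.

The standard bounds valid for every $n$ are logarithmic. Yip \cite{Y} proved that $M_2(n)\le(2+o(1))\log|n|$. For fixed $k\ge3$ and $n\to\infty$, Dixit, Kim, and Murty \cite{DKM} proved that $M_k(n)\ll_k\log n$, and the constant was substantially improved in \cite{KYY}. These proofs combine Gallagher's larger sieve with square-root bounds over finite fields. The Paley graph conjecture would give $(\log n)^{o(1)}$ \cite{GM,DKM}; see \cite{Paley} for recent work on the square-root barrier.

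Absolute bounds are known for special shifts. Dujella and Luca \cite{DL} bounded $M_2(\pm p)$ for primes $p$, and Dujella \cite{D26} recently studied prime powers. It is also shown in \cite{DL} that $M_2(n)\ll\log\log|n|$ on a set of density one. Over polynomial rings, an absolute bound for large $k$ was obtained by Tsang and Yip \cite{TY}.

Put $k'=\lcm(2,k)$. If $A$ has property $D_k(n)$, then $\ell^{k'/2}A$ has property $D_k(n\ell^{k'})$. Hence
\begin{equation}\label{eq:scaling}
M_k(n\ell^{k'})\ge M_k(n)\qquad(\ell\ge1).
\end{equation}
Up to this scaling, the conjecture can fail only on a very sparse set.

\begin{theorem}\label{thm:integers}
For every $\eps>0$ there is $m=m(\eps)$ with the following property. For each $x\ge2$ there is a set $\mathcal E$ of $O_\eps(x^\eps)$ pairs of integers such that, whenever $k\ge2$, $0<|n|\le x$, and $M_k(n)\ge m$, we have
\[
n=n_0\ell^{k'}\qquad\text{for some }(k,n_0)\in\mathcal E\text{ and some integer }\ell\ge1.
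\]
\end{theorem}

\begin{corollary}\label{cor:integers}
Let $\eps>0$, and let $m=m(\eps)$ be as above.
\begin{enumerate}
\item For all but $O_\eps(x^\eps)$ squarefree integers $n$ with $|n|\le x$, we have $M_k(n)<m$ for every $k\ge2$.
\item For all but $O_\eps(x^{1/2+\eps})$ nonzero integers $n$ with $|n|\le x$, we have $M_k(n)<m$ for every $k\ge2$.
\item For each $k\ge2$, we have $\#\{n:0<|n|\le x,\ M_k(n)\ge m\}\ll_\eps x^{1/k'+\eps}$.
\end{enumerate}
\end{corollary}

By \eqref{eq:scaling}, a single $n$ with $M_k(n)\ge m$ produces $\gg x^{1/k'}$ such integers up to $x$. Thus no exponent below $1/k'$ is possible in (3) without proving the conjecture for that $k$. By (1), if $\psi(n)\to\infty$ arbitrarily slowly, then $\sup_kM_k(n)\le\psi(n)$ for all but $x^{o(1)}$ squarefree $n\le x$.

These results fall short of the conjecture. They do not improve the bound for $M_k(n)$ at an individual $n$, and $m(\eps)$ is not explicit because one step uses compactness. It is reported in \cite{Serre} that Alp\"oge announced, in December 2026, a joint proof of Vojta's conjecture and hence of the Bombieri--Lang conjecture. If confirmed, this would give boundedness for each fixed $k$ and so supersede our counting estimates. Nothing here depends on that announcement.

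\subsection{Rational Diophantine tuples}
A set of nonzero rationals has property $D_k(1)$ over $\Q$ if $ab+1$ is a $k$-th power in $\Q$ for all distinct elements $a,b$. For $k=2$ there are infinitely many such sets of size six \cite{DKMS}, and boundedness of the size is again conjectured.

\begin{corollary}\label{cor:rational}
Let $k\ge2$ and $\eps>0$, and let $m$ be large in terms of $k$ and $\eps$. There are $O_{k,m,\eps}(B^\eps)$ sets of $m$ nonzero rationals of height at most $B$ with property $D_k(1)$ over $\Q$.
\end{corollary}

\subsection{Sums in perfect powers}
Erd\H{o}s and Moser asked whether there are arbitrarily large sets of integers whose pairwise sums are all squares. Rivat, S\'ark\"ozy, and Stewart \cite{RSS} showed that such a subset of $[1,N]$ has size $O(\log N)$. Theorem~\ref{thm:main} also applies to this additive problem.

\begin{corollary}\label{cor:sums}
Let $k\ge2$ and $\eps>0$, and let $m$ be large in terms of $k$ and $\eps$. Up to multiplication by a rational number, there are $O_{k,m,\eps}(N^\eps)$ sets $A\subset\{1,\dots,N\}$ of size $m$ such that $a+b$ is a $k$-th power for all distinct $a,b\in A$.
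\end{corollary}

\textbf{Notations.} We use $O$ and $\ll$ in the usual way, with subscripts showing what the implied constant may depend on. Varieties are taken over $\Qb$ unless stated otherwise. The degree of a closed subset of affine space is the sum of the degrees of its irreducible components. We use B\'ezout's inequality $\deg(W\cap W')\le\deg W\deg W'$, and the fact that the closure of a linear image of $W$ has degree at most $\deg W$; see \cite{Heintz}. If $K$ is a function field in one variable over an algebraically closed field $F$, we put $\deg w=[K:F(w)]$ for $w\in K\setminus F$, and $\deg w=0$ for $w\in F$. Thus $\deg w$ is the number of poles of $w$ counted with multiplicity, and $\deg(w+w')\le\deg w+\deg w'$.

\textbf{Structure of the paper.} Section~\ref{sec:background} collects the results that we quote and bounds the number of large elements in a Diophantine tuple. In Section~\ref{sec:degree} we prove two degree estimates for algebraic families of product sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:count}, and the applications are deduced in Section~\ref{sec:applications}.

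\section{Background}\label{sec:background}

\subsection{The determinant method}
The height of a point of $\PP^r(\Q)$ is the largest absolute value among its coprime integer coordinates.

\begin{lemma}[Heath-Brown]\label{lem:HB}
Let $j\ge1$, $\delta>0$, and $T\ge1$. Let $f\in\Z[X_0,\dots,X_{j+1}]$ be an absolutely irreducible form of degree $d\ge2$. There are
\[
O_{j,d,\delta}\big(T^{(j+1)d^{-1/j}+\delta}\big)
\]
integral forms of degree $O_{j,d,\delta}(1)$, none divisible by $f$, such that every zero of $f$ in $\PP^{j+1}(\Q)$ of height at most $T$ is a zero of one of them.
\end{lemma}

\begin{proof}
This is \cite[Theorem 14]{HB} with all side lengths equal to $T$. The bound stated there has an extra power of $\log\|f\|$, where $\|f\|$ is the largest absolute value of a coefficient. It is removed by the following standard argument, also from \cite{HB}.

Assume that $f$ is primitive. If a form of degree $d$ not proportional to $f$ vanishes at all the points in question, then that form alone suffices. Otherwise the points determine $f$ up to a scalar. Cramer's rule then gives $\|f\|\ll_{j,d}T^{O_{j,d}(1)}$, and the logarithmic factor is absorbed by $T^\delta$.
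\end{proof}

\subsection{The Mordell conjecture over function fields}
We use the following theorem of Manin and Grauert; see \cite{Grauert,Samuel}.

\begin{theorem}\label{thm:MG}
Let $K$ be a function field in one variable over an algebraically closed field $F$ of characteristic zero. Let $C$ be a smooth projective geometrically connected curve over $K$ of genus at least $2$. If $C(K)$ is infinite, then there are a curve $C_0$ over $F$ and a $K$-isomorphism $C\cong C_0\times_FK$ under which all but finitely many points of $C(K)$ lie in $C_0(F)$.
\end{theorem}

\subsection{Large elements of a Diophantine tuple}
We need to discard the elements of a tuple that are large compared with $n$, uniformly in $k$. The argument is the one used in \cite{BD,BDHL}. It rests on the following result, which we state with weakened constants.

\begin{lemma}[{Evertse \cite[Theorem 2.1]{E}}]\label{lem:Evertse}
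Let $a,b$ be positive integers, $k\ge3$, and $c\ge1$. There is at most one pair of coprime positive integers $u,v$ with
\[
|au^k-bv^k|\le c\qquad\text{and}\qquad\max(au^k,bv^k)>200k^2c^9.
\]
\end{lemma}

\begin{lemma}\label{lem:large}
Let $k\ge2$ and $n\ne0$. A set with property $D_k(n)$ has at most $21$ elements that are at least $8|n|^3$.
\end{lemma}

\begin{proof}
For $k=2$ this follows from Dujella \cite[Theorem 1]{D02}. Let $k\ge3$, and let $a_1<a_2<\cdots$ be the elements in question. We may assume that there are at least $17$ of them.

For any four of them, $a<b<c<d$, we have
\[
(ac+n)(bd+n)-(ad+n)(bc+n)=n(b-a)(d-c)\ne0.
\]
Both products on the left are $k$-th powers and are at least $abcd/4$. Therefore
\[
|n|bd\ge3(abcd/4)^{2/3}\ge(abcd)^{2/3}.
\]
This gives $|n|^3d\ge a^2c^2/b\ge a^3$, so $d\ge a^2$. Hence $a_{i+3}\ge a_i^2$, and $a_{17}\ge a_2^{32}$.

Let $i\ge17$, and write $a_1a_i+n=u^k$ and $a_2a_i+n=v^k$. Then $a_2u^k-a_1v^k=n(a_2-a_1)$, which is nonzero and has absolute value at most $a_2^2$. So $g=\gcd(u,v)$ satisfies $g^k\le a_2^2$, and
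\[
a_2(u/g)^k\ge a_i/a_2^2\ge a_2^{30}.
\]
On the other hand, $k^2\le2^{k+1}\le2(a_1a_2+n)\le2a_2^2$ and $a_2\ge8$. Thus $200k^2(a_2^2)^9\le a_2^{23}$. By Lemma~\ref{lem:Evertse} with $c=a_2^2$, the ratio $u/v$ is the same for all $i\ge17$. This ratio determines $a_i$, so there are at most $17$ elements.
\end{proof}

\section{Degree estimates for families of product sets}\label{sec:degree}

Fix $k\ge2$. For $m\ge2$, consider affine space of dimension $2m+m^2$ with coordinates $x_i,y_l,z_{il}$, where $1\le i,l\le m$. Let $V_m$ be the closed subset defined by
\begin{equation}\label{eq:V}
y_1=1,\qquad z_{il}^k=1+x_iy_l\quad(1\le i,l\le m).
\end{equation}
It has dimension $2m-1$. Let $U_m\subset V_m$ be the open subset on which the $x_i$ are distinct and nonzero and the $y_l$ are distinct and nonzero. The word \emph{coordinate} will refer to one of the functions $x_i,y_l,z_{il}$.

Let $W\subset V_m$ be an irreducible closed subvariety of dimension $j\ge1$ that meets $U_m$. Define
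\[
D(W)=\max\,[\Qb(W):\Qb(t_1,\dots,t_j)],
\]
where the maximum is over the transcendence bases $t_1,\dots,t_j$ of $\Qb(W)$ that consist of coordinates. B\'ezout's inequality, applied to a general fibre of $(t_1,\dots,t_j)$, gives $D(W)\le\deg W$. In this section we prove two lower bounds for $D(W)$.

\subsection{Families with few parameters}
We first show that a long product set cannot move in a one-parameter family of bounded degree. The statement is in the spirit of Caporaso's uniformity theorem \cite{C}, but we need to include isotrivial curves.

\begin{proposition}\label{prop:curves}
For every $h\ge1$ there is $m_1=m_1(k,h)$ with the following property. Let $m\ge m_1$, and let $K$ be a function field in one variable over an algebraically closed field $F$ of characteristic zero. If all coordinates of a point of $U_m(K)$ have degree at most $h$, then they all lie in $F$.
\end{proposition}

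\begin{proof}
Suppose that there are counterexamples over fields $K_m/F_m$ for infinitely many $m$. In each of them some $x_i$ or $y_l$ is nonconstant, since otherwise all $z_{il}$ would be constant too. After reordering, $x_1$ or $y_2$ is nonconstant.

\emph{Step 1: passing to an infinite product set.} Take a nonprincipal ultrafilter on these values of $m$. Let $F\subset\Omega$ be the ultraproducts of the $F_m$ and of the $K_m$. The field $F$ is algebraically closed of characteristic zero. We obtain elements $x_i,y_l,z_{il}\in\Omega$, for all $i,l\ge1$, that satisfy \eqref{eq:V}. The $x_i$ are distinct and nonzero, and so are the $y_l$. One of $x_1,y_2$, which we call $t$, lies outside $F$ and is therefore transcendental over $F$.

Let $\theta$ be an integral linear combination of $s$ coordinates. Its component $\theta_m\in K_m$ has degree at most $sh$, and $1\le\deg t_m\le h$ for almost all $m$ in the sense of the ultrafilter. For these $m$ we have $P_m(t_m,\theta_m)=0$ for a nonzero polynomial $P_m\in F_m[T,X]$ with $\deg_XP_m\le h$ and $\deg_TP_m\le sh$. These degrees are bounded, so the $P_m$ define a nonzero $P\in F[T,X]$ with $\deg_XP\le h$ and $P(t,\theta)=0$. Thus $\theta$ has degree at most $h$ over $F(t)$.

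By the primitive element theorem, any finitely many coordinates generate an extension of $F(t)$ of degree at most $h$. Hence the field $K$ generated over $F$ by all the coordinates is finite over $F(t)$. We will show that $t\in F$, which is a contradiction.

\emph{Step 2: applying Theorem~\ref{thm:MG}.} Let $I$ be a set of five positive integers. Let $C_I$ be the smooth projective model over $K$ of the curve
\[
w_l^k=1+uy_l\qquad(l\in I).
\]
The $y_l$ are distinct and nonzero, so this affine curve is smooth, and it is geometrically irreducible by Kummer theory. The map $u\colon C_I\to\PP^1$ is Galois with group $G\cong(\Z/k\Z)^5$. Its branch points are $\infty$ and the five points $-1/y_l$, each with ramification index $k$. The genus $g$ therefore satisfies $2g-2=k^5(4-6/k)>0$.

Every $x_i$ lifts to a point of $C_I(K)$, so $C_I(K)$ is infinite. By Theorem~\ref{thm:MG}, we have $C_I\cong C_0\times_FK$, and all but finitely many of these lifts lie in $C_0(F)$. The automorphism scheme of $C_0$ is finite and $F$ is algebraically closed, so the action of $G$ is defined over $F$. The quotient $C_0/G$ is isomorphic to $\PP^1_F$, and the quotient map differs from $u$ by an element $\phi_I\in\PGL_2(K)$. Consequently $\phi_I$ sends the following points into $\PP^1(F)$: the point $\infty$, the points $-1/y_l$ with $l\in I$, and all but finitely many $x_i$.

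\emph{Step 3: comparing the projective transformations.} If two elements of $\PGL_2(K)$ send the same three distinct points into $\PP^1(F)$, then they differ by an element of $\PGL_2(F)$ on the left. This applies to any two of the $\phi_I$. Hence a single $\phi\in\PGL_2(K)$ sends
\[
\infty,\quad\text{all }-1/y_l,\quad\text{and all but finitely many }x_i
\]
into $\PP^1(F)$. The normalization $y_1=1$ has not been used so far, so we may exchange the roles of $x$ and $y$. After composing with $u\mapsto-1/u$, this gives $\phi'\in\PGL_2(K)$ sending
\[
0,\quad\text{all }x_i,\quad\text{and all but finitely many }-1/y_l
\]
into $\PP^1(F)$. The two lists have infinitely many points in common, so $\phi$ sends both lists into $\PP^1(F)$. In particular it sends $0$, $\infty$, and $-1/y_1=-1$ into $\PP^1(F)$. Hence $\phi\in\PGL_2(F)$, and all $x_i$ and $y_l$ lie in $F$. In particular $t\in F$.
\end{proof}

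\begin{corollary}\label{cor:small}
Let $m\ge m_1(k,h)$. Every irreducible closed subvariety $W\subset V_m$ of positive dimension that meets $U_m$ satisfies $D(W)>h$.
\end{corollary}

\begin{proof}
Let $L=\Qb(W)$, and choose a transcendence basis $t_1,\dots,t_j$ of $L$ consisting of coordinates. Inside an algebraic closure of $L$, let $F$ be the algebraic closure of $\Qb(t_2,\dots,t_j)$, and let $K=LF$. Then $K$ is a function field in one variable over $F$. The generic point of $W$ gives a point of $U_m(K)$ with $t_1\notin F$.

By Proposition~\ref{prop:curves}, some coordinate $w\notin F$ has $[K:F(w)]>h$. Then $w,t_2,\dots,t_j$ is a transcendence basis of $L$. Since $K$ is the compositum of $L$ and $F(w)$, we obtain
\[
[L:\Qb(w,t_2,\dots,t_j)]\ge[K:F(w)]>h.\qedhere
\]
\end{proof}

\subsection{Families with many parameters}
The saving in Lemma~\ref{lem:HB} depends on the $j$-th root of the degree. Corollary~\ref{cor:small} is therefore of no use when $j$ is comparable to $m$. The next estimate covers this range, and it is uniform in $m$.

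\begin{proposition}\label{prop:kummer}
Let $W\subset V_m$ be an irreducible closed subvariety of dimension $j\ge4$ that meets $U_m$, and put $r=\lfloor j/4\rfloor$. Then $D(W)\ge k^{r^2}$.
\end{proposition}

\begin{proof}
The field $L=\Qb(W)$ is algebraic over the subfield generated by the $x_i$ and the $y_l$. So one of $\Qb(x_1,\dots,x_m)$ and $\Qb(y_1,\dots,y_m)$ has transcendence degree at least $j/2\ge2r$. We will not use $y_1=1$, so by symmetry we may assume that it is the first.

The field $E=\Qb(y_1,\dots,y_r)$ has transcendence degree at most $r$. After reordering the $x_i$, we may therefore assume that $x_1,\dots,x_r$ are algebraically independent over $E$. Choose a transcendence basis $\mathbf t'$ of $E$ among $y_1,\dots,y_r$. Choose further coordinates $\mathbf t''$ so that $\mathbf t=(\mathbf t',x_1,\dots,x_r,\mathbf t'')$ is a transcendence basis of $L$. Then
\[
R=E[x_1,\dots,x_r,\mathbf t'']
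\]
is a polynomial ring over $E$, and its fraction field $M$ satisfies $\Qb(\mathbf t)\subset M\subset L$.

Since $W$ meets $U_m$, the elements $y_1,\dots,y_r$ of $E$ are distinct and nonzero. Hence the $r^2$ polynomials $1+x_iy_l$, with $1\le i,l\le r$, are pairwise non-associate irreducible elements of $R$. They generate a subgroup of order $k^{r^2}$ in $M^*/(M^*)^k$, and each of them is a $k$-th power in $L$. Kummer theory gives $[L:\Qb(\mathbf t)]\ge[L:M]\ge k^{r^2}$.
\end{proof}

\section{Counting product sets in shifted powers}\label{sec:count}

For a closed subset $W\subset V_m$, let $N(W,B)$ be the number of rational points of $W\cap U_m$ whose coordinates all have height at most $B$. For positive integers $j$ and $e$, put
\[
\eta(j,e)=j(j+2)(e+1)2^{-e}.
\]
The next lemma lowers the dimension by one at the cost of a factor $B^{\eta(j,e)}$. We project to a hypersurface using only a few coordinates, so that this cost does not depend on $m$.

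\begin{lemma}\label{lem:cut}
Let $W\subset V_m$ be an irreducible closed subvariety of dimension $j\ge1$ and degree at most $\Delta$ that meets $U_m$. Suppose that $D(W)\ge2^{je}$ for a positive integer $e$. Then the points counted by $N(W,B)$ lie on $O_{j,e,\Delta}(B^{\eta(j,e)})$ irreducible closed subvarieties of $W$, each of dimension less than $j$ and degree $O_{j,e,\Delta}(1)$.
\end{lemma}

\begin{proof}
If $W$ differs from one of its Galois conjugates $W^\sigma$, then its rational points lie on $W\cap W^\sigma$. This set has dimension less than $j$ and degree at most $\Delta^2$, and we are done. So assume that $W$ is defined over $\Q$.

Choose coordinates $t_1,\dots,t_j$ forming a transcendence basis of $L=\Qb(W)$ such that $L_0=\Qb(t_1,\dots,t_j)$ satisfies
\[
2^{je}\le[L:L_0]\le\Delta.
\]
The coordinates generate $L$, and adjoining an element outside a field at least doubles its degree over $L_0$. Hence there are coordinates $w_1,\dots,w_s$, with $1\le s\le je$, such that $L_1=L_0(w_1,\dots,w_s)$ has degree at least $2^{je}$ over $L_0$.

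A linear combination $\theta=c_1w_1+\dots+c_sw_s$ generates $L_1$ over $L_0$ if it separates the $L_0$-embeddings of $L_1$. This amounts to the nonvanishing at $(c_1,\dots,c_s)$ of a nonzero polynomial of degree less than $\Delta^2$. We may therefore choose the $c_\nu$ to be integers in $[1,\Delta^2]$.

The closure of the image of $W$ under the linear map $(t_1,\dots,t_j,\theta)$ is an irreducible hypersurface in affine $(j+1)$-space, and it is defined over $\Q$. Let $f\in\Z[X_0,\dots,X_{j+1}]$ be the homogenization of its equation. This form is absolutely irreducible, and its degree $d$ satisfies
\[
2^{je}\le[L_1:L_0]\le d\le\Delta.
\]
A point counted by $N(W,B)$ gives a zero $(1:t_1:\dots:t_j:\theta)$ of $f$. Clearing the denominators of the $j+s$ coordinates involved shows that this zero has height at most
\[
T=s\Delta^2B^{j+s}\ll_{j,e,\Delta}B^{j(e+1)}.
\]

Apply Lemma~\ref{lem:HB} with $\delta=2^{-e}$. Since $d^{-1/j}\le2^{-e}$, we obtain
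\[
O_{j,e,\Delta}\big(T^{(j+2)2^{-e}}\big)=O_{j,e,\Delta}\big(B^{\eta(j,e)}\big)
\]
forms $g$ of degree $O_{j,e,\Delta}(1)$. None of them is divisible by $f$, so $g(1,t_1,\dots,t_j,\theta)$ does not vanish identically on $W$. Its zero set on $W$ has dimension less than $j$, and has degree $O_{j,e,\Delta}(1)$ by B\'ezout's inequality. The irreducible components of these zero sets are the required subvarieties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series $\sum_{j\ge25}\eta(j,\lfloor j/25\rfloor)$ converges. Choose $J\ge25$ so that its tail over $j>J$ is at most $\eps/4$. Next choose $e\ge1$ so that $\sum_{j\le J}\eta(j,e)\le\eps/4$. Put
\[
e_j=\begin{cases}e,&1\le j\le J,\\ \lfloor j/25\rfloor,&j>J,\end{cases}
\qquad\qquad\sigma_j=\sum_{i=1}^j\eta(i,e_i).
\]
Then $\sigma_j\le\eps/2$ for every $j$. Finally, let $m_0=\max(2,m_1(k,2^{Je}))$, and fix $m\ge m_0$.

Every irreducible closed subvariety $W\subset V_m$ of dimension $j\ge1$ that meets $U_m$ satisfies
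\begin{equation}\label{eq:D}
D(W)\ge2^{je_j}.
\end{equation}
For $j\le J$ this follows from Corollary~\ref{cor:small}. For $j>J$ we have $\lfloor j/4\rfloor\ge j/5$, so Proposition~\ref{prop:kummer} gives $D(W)\ge2^{j^2/25}\ge2^{je_j}$.

We claim that for all $j\ge0$ and $\Delta\ge1$, every irreducible closed subvariety $W\subset V_m$ of dimension at most $j$ and degree at most $\Delta$ satisfies
\begin{equation}\label{eq:induction}
N(W,B)\ll_{j,\Delta,\eps}B^{\sigma_j}.
\end{equation}
This is clear for $j=0$, where $\sigma_0=0$. Suppose that it holds for $j-1$ and all $\Delta$. We may assume that $W$ has dimension $j$ and meets $U_m$. By \eqref{eq:D} and Lemma~\ref{lem:cut}, the points in question lie on $O_{j,\Delta,\eps}(B^{\eta(j,e_j)})$ irreducible subvarieties of smaller dimension and of degree $O_{j,\Delta,\eps}(1)$. Each contributes $O_{j,\Delta,\eps}(B^{\sigma_{j-1}})$ points. This proves \eqref{eq:induction}.

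Applying \eqref{eq:induction} to the components of $V_m$ gives
\[
N(V_m,B)\ll_{k,m,\eps}B^{\eps/2}.
\]
Now take a $(k,m)$-pair whose elements have height at most $B$. Order both sets, rescale so that $y_1=1$, and choose rational $k$-th roots $z_{il}$ of the numbers $1+x_iy_l$. This gives a rational point of $U_m$ whose coordinates have height at most $2B^2$. The point determines the equivalence class of the pair. Hence
\[
N_{k,m}(B)\le N(V_m,2B^2)\ll_{k,m,\eps}B^\eps.\qedhere
\]
\end{proof}

\section{Applications to Diophantine tuples}\label{sec:applications}

\subsection{Proof of Theorem~\ref{thm:integers}}
The shift $n$ need not be a $k$-th power, so we cannot simply divide by it. Instead we apply Theorem~\ref{thm:main} to ratios of shifted products, and recover $n$ from these ratios.

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Put $k_0=\max(2,\lceil48/\eps\rceil)$, and choose $\mu\ge2$ with $\mu\ge m_0(k,\eps/24)$ for all $2\le k\le k_0$. Let $m=2\mu+22$.

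Suppose that $0<|n|\le x$ and $M_k(n)\ge m$. By Lemma~\ref{lem:large}, there is a set $A\subset[1,8x^3]$ of size $2\mu+1$ with property $D_k(n)$. Choose distinct $a_1,a_2,a_3,a_4\in A$. For $i\ne l$ put $w_{il}=a_ia_l+n$, a positive $k$-th power not exceeding $65x^6$. We have
\begin{align*}
w_{12}+w_{34}-w_{14}-w_{23}&=(a_1-a_3)(a_2-a_4),\\
w_{12}w_{34}-w_{14}w_{23}&=n(a_1-a_3)(a_2-a_4).
\end{align*}
Therefore
\begin{equation}\label{eq:n}
n=\frac{w_{12}w_{34}-w_{14}w_{23}}{w_{12}+w_{34}-w_{14}-w_{23}}.
\end{equation}

\emph{Case 1: $k>k_0$.} Each $w_{il}$ has $O(x^{6/k})$ possible values. By \eqref{eq:n}, there are $O(x^{24/k})=O(x^{\eps/2})$ possible values of $n$ for each $k$. The $w_{il}$ are not all equal to $1$, so $2^k\le65x^6$, and there are $O(\log x)$ possible values of $k$. We put all the resulting pairs $(k,n)$ in $\mathcal E$.

\emph{Case 2: $k\le k_0$.} Let $a,b,c\in A$ be distinct. Write $A=S\sqcup\{b\}\sqcup T$ with $|S|=|T|=\mu$, $a\in S$, and $c\in T$. Define
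\[
X=\Big\{\frac{s}{sb+n}:s\in S\Big\},\qquad Y=\{t-b:t\in T\}.
\]
Since $n\ne0$, each of these sets consists of $\mu$ distinct nonzero rationals, all of height at most $65x^6$. Moreover,
\[
1+\frac{s}{sb+n}(t-b)=\frac{st+n}{sb+n}
\]
is a $k$-th power. So $(X,Y)$ is a $(k,\mu)$-pair. The set $XY$ depends only on the equivalence class of the pair. By Theorem~\ref{thm:main}, there is therefore a set $\mathcal R$, depending only on $k$, $\eps$, and $x$, such that
\[
|\mathcal R|\ll_\eps x^{\eps/4}\qquad\text{and}\qquad\frac{ac+n}{ab+n}\in\mathcal R.
\]

In particular, the four ratios
\[
\frac{w_{13}}{w_{12}},\qquad\frac{w_{14}}{w_{12}},\qquad\frac{w_{23}}{w_{12}},\qquad\frac{w_{34}}{w_{23}}
\]
lie in $\mathcal R$. By \eqref{eq:n} they determine $n/w_{12}$, and hence also $w_{13}/n$ and $w_{23}/n$. Since $w_{12}$ is a $k$-th power, they determine $n$ modulo $(\Q^*)^k$. They also determine $n$ modulo $(\Q^*)^2$, because
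\[
\Big(\frac{w_{12}}n-1\Big)\Big(\frac{w_{13}}n-1\Big)\Big(\frac{w_{23}}n-1\Big)=\frac{(a_1a_2a_3)^2}{n^3}.
\]
Thus the four ratios determine the sign of $n$ and the exponent of every prime in $n$ modulo $k'$. Writing $n=n_0\ell^{k'}$ with $n_0$ free of $k'$-th powers, we find at most $|\mathcal R|^4\ll_\eps x^\eps$ possibilities for $n_0$. We put these pairs $(k,n_0)$ in $\mathcal E$, for each $k\le k_0$.

In total $|\mathcal E|\ll_\eps x^{\eps/2}\log x+x^\eps\ll_\eps x^\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integers}]
If $n=n_0\ell^{k'}$ is squarefree, then $\ell=1$. This gives (1). In general, each pair $(k,n_0)\in\mathcal E$ accounts for at most $x^{1/k'}\le x^{1/2}$ integers $n$ with $|n|\le x$. This gives (2) and (3).
\end{proof}

\subsection{Rational tuples and sums in perfect powers}
In the two proofs below, we order the elements of each set. This changes the counts by a factor depending only on $m$.

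\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Let $\mu=\lfloor m/3\rfloor$, and suppose that $\mu\ge\max(2,m_0(k,\eps/4))$. Given a set $A$ as in the statement, choose disjoint subsets $A_1,A_2,A_3$ of size $\mu$. Choose also a subset $A_4\subset A\setminus A_2$ of size $\mu$ containing the at most two remaining elements.

Each of $(A_1,A_2)$, $(A_1,A_3)$, $(A_2,A_3)$, and $(A_4,A_2)$ is a $(k,\mu)$-pair. Their equivalence classes determine the products of elements within each pair. The first three pairs determine $A_1\cup A_2\cup A_3$ up to a common sign, by the identity $a^2=(ab)(ac)/(bc)$. The fourth then determines the rest of $A$. So there are $O_m(N_{k,\mu}(B)^4)=O_{k,m,\eps}(B^\eps)$ such sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
Let $\mu=\lfloor(m-1)/2\rfloor$, and suppose that $\mu\ge\max(2,m_0(k,\eps/3))$. Fix $b\in A$, and let $S,T$ be disjoint subsets of $A\setminus\{b\}$ of size $\mu$. Since
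\[
1+\frac{t-b}{s+b}=\frac{s+t}{s+b},
\]
the sets $\{1/(s+b):s\in S\}$ and $\{t-b:t\in T\}$ form a $(k,\mu)$-pair of height at most $2N$. Its equivalence class determines the numbers $s+b$ and $t-b$ up to a common factor.

Exchanging $S$ and $T$ gives a second pair, which determines the numbers $s-b$ and $t+b$ up to a common factor. The difference of two elements of $S$ can be computed from either list, so the two factors may be taken equal. Hence the two pairs determine $S\cup T\cup\{b\}$ up to scaling.

At most one element of $A$ remains. It is determined by a third pair, in which it replaces one element of $S$. The number of sets up to scaling is therefore $O_m(N_{k,\mu}(2N)^3)=O_{k,m,\eps}(N^\eps)$.
\end{proof}

\end{document}
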